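\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{Perturbation from symmetry up to the critical exponent\\ in balls and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\footnotesize {\bf Abstract} \noindent For the Dirichlet problem
\[
\left\{\begin{array}{ll}
-\Delta u=|v|^{p-1}v+h_1(x) & \quad x\in\Omega\\
-\Delta v=|u|^{p-1}u+h_2(x) & \quad x\in\Omega\\
u=v=0 & \quad x\in\partial\Omega
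\end{array}\right.
\]
in dimension $N\geq3$, minimax methods give infinitely many solutions when $1<p<N/(N-2)$. For the single equation ($h_1=h_2$), Bahri and Lions conjectured that $p<(N+2)/(N-2)$ is enough. We obtain infinitely many solutions, for the equation and for the system, in a ball for almost every subcritical $p$, and in almost every annulus for each subcritical $p$. The data are arbitrary functions of class $C^4$, neither small nor symmetric, and the exceptional sets do not depend on them.}

\section{Introduction}
Let $\Omega\subset\R^N$, $N\geq3$, be a bounded domain and let $1<p<p_S:=\frac{N+2}{N-2}$. If $f\equiv0$, the problem
\begin{equation}\label{scalar}
-\Delta u=|u|^{p-1}u+f(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
has an even energy, and therefore infinitely many solutions \cite{AR}. The problem of \emph{perturbation from symmetry} is to decide whether this remains true for every $f$.

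The first answers, for a restricted range of $p$, are due to Struwe \cite{St1}, Bahri--Berestycki \cite{BB} and Rabinowitz \cite{Ra1}. By means of Morse index estimates, Bahri--Lions \cite{BL} and Tanaka \cite{Tan} reached
\begin{equation}\label{BLrange}
p<\frac N{N-2}.
\end{equation}
The \emph{Bahri--Lions conjecture} states that $p<p_S$ suffices; see also \cite[Remark 10.58]{Ra2}. Later deformation methods \cite{BGT} did not improve \eqref{BLrange}. In the whole subcritical range, multiplicity was obtained by Bahri \cite{Ba} for generic $f\in H^{-1}(\Omega)$, by Struwe \cite{St2} for rotationally symmetric problems, and by Molle--Passaseo \cite{MP} for $f\in L^2$ in a cube, by piecing together solutions on a lattice of deformed small cubes. The preprint \cite{LL} concerns nonlinearities vanishing at $u=0$ and leaves \eqref{scalar} aside. We know of no smooth domain in which \eqref{scalar} has been solved for all smooth $f$ at any exponent $p\geq N/(N-2)$.

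The same question arises for the strongly indefinite Hamiltonian system
\begin{equation}\label{system}
\left\{\begin{array}{ll}
-\Delta u=|v|^{p-1}v+h_1(x) & \quad x\in\Omega\\
-\Delta v=|u|^{q-1}u+h_2(x) & \quad x\in\Omega\\
u=v=0 & \quad x\in\partial\Omega .
\end{array}\right.
\end{equation}
For $1<p\leq q$ and $h_1,h_2\in L^2(\Omega)$, Tarsi \cite{Tar} found infinitely many solutions if $\frac1{p+1}+\frac1{q+1}+\frac{p+1}{p(q+1)}>\frac{2N-2}N$. Bonheure and Ramos \cite{BR} found an unbounded sequence of solutions under the weaker condition
\[
\frac N2\Big(1-\frac1{p+1}-\frac1{q+1}\Big)<\frac p{p+1},
\]
which for $p=q$ is again \eqref{BLrange}.

Here we go beyond \eqref{BLrange}, up to the critical exponent.

\begin{theorem}\label{ball}
Let $\Omega$ be the unit ball of $\R^N$, $N\geq3$. There is a meagre set $\mathcal E\subset[\frac N{N-2},p_S)$ of Lebesgue measure zero, depending only on $N$, with the following property. If $p=q\in(1,p_S)\setminus\mathcal E$, then for all $h_1,h_2\in C^4(\overline\Omega)$ problem \eqref{system} has a sequence of solutions which is unbounded in $H^1_0(\Omega)\times H^1_0(\Omega)$. In particular, \eqref{scalar} has infinitely many solutions for every $f\in C^4(\overline\Omega)$.
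\end{theorem}

In annuli the exponent can be prescribed.

\begin{theorem}\label{annulus}
Let $N\geq3$ and $p=q\in(1,p_S)$. For all $T>0$ outside a meagre set of measure zero, depending only on $N$ and $p$, the conclusions of Theorem \ref{ball} hold in $\Omega=\{e^{-T}<|x|<1\}$.
\end{theorem}

The proof does not use minimax levels. We perturb the radial solution $U_k$ of the symmetric problem with $k$ nodal regions, and let $k\to\infty$. The difficulty is that the linearized operator has small divisors in a growing number of spherical harmonics. For almost every $p$ we obtain, along a sequence of $k$, a spectral gap of size $k^{-\sigma}$ with $\sigma$ arbitrarily small. The oscillation of $U_k$ reduces the response to a smooth force by a factor $k^{-2}$. One angular derivative then turns this into a pointwise bound, which is small enough to preserve the gap precisely when $p<p_S$.

Some of the tools have a history. The weighted eigenvalue problem of Section 4 is the usual one for radial solutions, see \cite{AG,DIP}. Radial solutions with a \emph{fixed} number of nodal regions were perturbed, away from exceptional exponents, in \cite{AGG}. The idea of avoiding resonances by differentiating eigenvalues with respect to a parameter is familiar from concentration problems, see \cite{MM}.

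Section 2 fixes the functional and the notation, and Section 3 describes $U_k$. The spectral gap is proved in Section 4. In Section 5 we modify the functional so that the centre of $U_k$ can move, and in Section 6 we solve the linearized equations. Sections 7 and 8 complete the proofs of the two theorems.

\begin{remark}
These results do not settle the full conjecture. Our method says nothing about general domains, exceptional values of the parameters, data which are only in $L^2$, or $p\neq q$.
\end{remark}

\section{Variational formulation.}
From now on $q=p$. Set $g(s)=|s|^{p-1}s$, $G(s)=|s|^{p+1}/(p+1)$ and $H=H^1_0(\Omega)$. The substitution
\[
u=w+\chi,\qquad v=w-\chi,\qquad f=\tfrac12(h_1+h_2),\qquad \tilde f=\tfrac12(h_1-h_2)
\]
turns \eqref{system} into
\[
-\Delta w=g_+(w,\chi)+f,\qquad -\Delta\chi=-g_-(w,\chi)+\tilde f,
\]
where $g_\pm(w,\chi)=\frac12[g(w+\chi)\pm g(w-\chi)]$. With $G_+$ defined in the same way, solutions are the critical points in $H\times H$ of
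\begin{equation}\label{defI}
I(w,\chi)=\int_\Omega\Big(\tfrac12|\nabla w|^2-\tfrac12|\nabla\chi|^2-G_+(w,\chi)-fw+\tilde f\chi\Big)dx .
\end{equation}
If $\tilde f=0$, testing the second equation with $\chi$ gives $\chi=0$, so $w$ solves \eqref{scalar}. It is thus enough to treat the system.

We use throughout the constants
\[
a=\frac{N-2}2,\quad \alpha=\frac2{p-1},\quad m=2\alpha+2,\quad \gamma=m-N,\quad
b=\frac\gamma{m-1}=\frac{N+2-(N-2)p}{p+3}.
\]
The condition $p<p_S$ means $\gamma>0$. In the range \eqref{BLrange}, Theorem \ref{ball} follows from the result of \cite{BR} quoted above, and we include $N/(N-2)$ in $\mathcal E$. Hence, until Section 8, $\Omega$ is the unit ball and
\[
p\in\PP:=\Big(\frac N{N-2},p_S\Big),\qquad\text{so that}\quad 0<b<\frac12 .
\]
We write $r=|x|$, $\vartheta=x/r$ and $D_{ij}=x_i\partial_j-x_j\partial_i$. The eigenvalues of $-\Delta_\vartheta$ on $S^{N-1}$ are $\nu_\ell=\ell(\ell+N-2)$. The letters $c,C$ denote positive constants independent of the indices $k$ and $n$, and $\asymp$ denotes a two-sided bound with such constants.

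\section{The symmetric case.}
Let $U$ be the radial solution of $-\Delta U=g(U)$ in $\R^N$ with $U(0)=1$. It is classical that for $p<p_S$ it has infinitely many zeros $e^{t_1}<e^{t_2}<\dots$ (see e.g. \cite[Section 3]{DIP}). The function $y(t)=e^{\alpha t}U(e^t)$ satisfies
\begin{equation}\label{EF}
y''-\gamma y'-c_0y+g(y)=0,\qquad c_0=\alpha(N-2-\alpha).
\end{equation}
Put $Q=p|y|^{p-1}$ and $t_0=-\infty$. We call $(t_{n-1},t_n)$ the $n$-th \emph{layer}. For $n\geq2$ and $0\leq\theta\leq1$ set
\[
d_n=t_n-t_{n-1},\qquad W_n(\theta)=d_n^\alpha|y(t_{n-1}+d_n\theta)|,\qquad Q_n=pW_n^{p-1},
\]
so that $Q=d_n^{-2}Q_n$ on the $n$-th layer. For the first layer set $d_1=1$ and $Q_1(\theta)=Q(t_1+\theta)$, $\theta\leq0$. For $n\geq2$, $W_n$ solves
\begin{equation}\label{layer}
w''-\gamma dw'-c_0d^2w+w^p=0,\quad w>0\ \text{ in }(0,1),\qquad w(0)=w(1)=0
\end{equation}
with $d=d_n$. Let $W$ be the solution for $d=0$, and $Q_\infty=pW^{p-1}$. It is symmetric about $\frac12$. The first integral and the identity $\int W'^2=\int W^{p+1}$ give
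\begin{equation}\label{virial}
\int_0^1W'^2=\frac{p+1}{p+3}\,W'(0)^2 .
\end{equation}
The solutions of $\zeta''+Q_\infty\zeta=0$ are spanned by $W'$ and $\alpha W+\theta W'$.

\begin{lemma}\label{thin}
Let $1<p<p_S$. For small $|d|$, \eqref{layer} has a solution $\WW(\cdot,d)$ with $\WW(\cdot,0)=W$, such that $\WW\in C^2[0,1]$ and $\WW^{p-1}\in C[0,1]$ are analytic in $(d,p)$. For a solution of \eqref{EF}, a layer of length $d$ with this profile is followed by a layer of the same kind, whose length is an analytic function
\begin{equation}\label{return}
\FF(d)=d-bd^2+O(d^3)
\end{equation}
of $(d,p)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{thin}]
Let $\varpi=\theta(1-\theta)$. Among the functions $w\in C^2[0,1]$ vanishing at the endpoints, consider the open set where $\inf w/\varpi>0$. There the map
$(w,p)\mapsto w^{p-1}=\varpi^{p-1}(w/\varpi)^{p-1}\in C[0,1]$
is analytic for $p>1$. The linearization of \eqref{layer} at $W$ is invertible, because $\alpha W+\theta W'$ vanishes at $0$ but not at $1$. The analytic implicit function theorem gives $\WW$.

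Multiplying \eqref{layer} by $\WW'$ and using \eqref{virial}, we get
\begin{equation}\label{slope}
\frac{|\WW'(1,d)|}{\WW'(0,d)}=1+\gamma\frac{p+1}{p+3}d+O(d^2)=1+(\alpha+1)bd+O(d^2).
\end{equation}
The next length $\tilde d$ is determined by $\tilde d^{-\alpha-1}\WW'(0,\tilde d)=d^{-\alpha-1}|\WW'(1,d)|$. Raising this to the power $-1/(\alpha+1)$ and solving for $\tilde d$ gives \eqref{return}.
\end{proof}

\begin{proposition}\label{entire}
Let $p\in\PP$.
\begin{description}
\item[(1)] $y'$ vanishes exactly once in each layer.
\item[(2)] $t_n$, $d_n$, $W_n$ and $Q_n$ are analytic in $p$, and so is $e^{-2\theta}Q_1$ in the uniform norm.
\item[(3)] Every point of $\PP$ has a complex neighbourhood to which all these functions extend holomorphically. There $W_n=\WW(\cdot,d_n)$ and $d_{n+1}=\FF(d_n)$ for large $n$, and uniformly
\begin{equation}\label{dn}
d_n=\frac1{bn}+O\Big(\frac{\log n}{n^2}\Big),\qquad t_n=\frac{\log n}b+t_*(p)+o(1).
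\end{equation}
\end{description}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{entire}]
The energy $\mathcal H=\frac12y'^2-\frac{c_0}2y^2+G(y)$ satisfies $\mathcal H'=\gamma y'^2$ and $\mathcal H(-\infty)=0$, so it is positive. At a zero of $y'$ this forces $|y|^{p-1}>c_0$, hence $yy''<0$. This proves (1).

For (2), argue by induction on $n$. Apply the implicit function theorem to \eqref{layer} together with the condition $d^{-\alpha-1}w'(0)=|y'(t_{n-1})|$, with unknown $(w,d)$. The linearization is Fredholm of index zero. If $(\dot w,\dot d)$ is in its kernel, then $\dot w-(\dot d/d)(\alpha w+\theta w')$ solves a homogeneous linear equation with zero Cauchy data at $0$, and so vanishes. Evaluation at $1$ gives $\dot d=0$, and then $\dot w=0$. For the first layer, use in the same way the problem $-\Delta w=e^{2t_1}w^p$, $w(0)=1$, for radial $w\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$, with $\varpi=1-r^2$.

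For (3), note that $\mathcal H\to\infty$. Otherwise the orbit would be bounded and would accumulate at an equilibrium, where $\mathcal H\leq0$. Thus $|y'(t_n)|\to\infty$. By uniqueness for the Cauchy problem, the layers are eventually those of Lemma \ref{thin}, and $d_n\to0$. Fix $n_0$ with $d_{n_0}$ small. For nearby complex $p$, $\operatorname{Re}(1/d_{n_0})$ is large, and we define $d_n$, $n>n_0$, by iterating $\FF$. Since $1/d_{n+1}=1/d_n+b+O(|d_n|)$, we obtain first $\operatorname{Re}(1/d_n)\geq cn$ and then $1/d_n=bn+O(\log n)$.
\end{proof}

By Cauchy's estimates, locally uniformly in $\PP$,
\begin{equation}\label{derp}
\partial_p\log d_n\to\beta_\infty:=-\frac{\partial_pb}b=\frac{4(N-1)}{(p+3)(N+2-(N-2)p)},\qquad
\partial_pQ_n\to\partial_pQ_\infty\ \text{ in }C[0,1].
\end{equation}

The radial solution with $k$ nodal regions in $\Omega$ is $U_k=r^{-\alpha}y(t_k+\log r)$. Let $r_n=e^{t_n-t_k}$ and $\Omega_n=\{r_{n-1}\leq r<r_n\}$, $1\leq n\leq k$. Define the local frequency $\kappa$ by $\kappa=\kappa_n:=n/r_n$ on $\Omega_n$. Proposition \ref{entire} and the identity $b(m-1)=\gamma$ give
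\begin{gather}
r_n\asymp(n/k)^{1/b},\quad r_n-r_{n-1}\asymp\kappa_n^{-1},\quad \kappa_{n+1}\asymp\kappa_n\geq ck,\quad r\kappa\leq k,\label{size1}\\
|\Omega_n|\kappa_n^m\asymp n^{N-1}\kappa_n^\gamma\asymp k^{m-1},\qquad \int_\Omega|\nabla U_k|^2\asymp\int_\Omega\kappa^m\asymp k^m,\label{size2}\\
|\nabla^jU_k|\leq C\kappa^{\alpha+j}\ \ (j\leq2),\qquad |U_k|\geq c\kappa^{\alpha+1}\min_{1\leq n\leq k}|r-r_n| .\label{size3}
\end{gather}
The linearized operator is
\[
\LL=-\Delta-V,\qquad V=g'(U_k)\leq C\kappa^2 .
\]
It annihilates $z_0$ and $z_1\vartheta_i$, where $z_0=\alpha U_k+rU_k'$ and $z_1=U_k'$.

\section{A lower bound for the spectral gap.}
Let $A=-\frac{d^2}{dt^2}+a^2-Q$, and let $A_k$ be its Dirichlet realization in $L^2(-\infty,t_k)$. With $t=t_k+\log r$,
\begin{equation}\label{conj}
\LL(r^{-a}\psi)=r^{-2-a}(A-\Delta_\vartheta)\psi .
\end{equation}
The essential spectrum of $A_k$ is $[a^2,\infty)$. For $\nu\geq0$, let $\psi_\nu$ be the solution of $(A+\nu)\psi=0$ asymptotic to $e^{\sqrt{a^2+\nu}\,(t-t_1)}$ at $-\infty$. By Sturm's theorem, the number of eigenvalues of $A_k$ below $-\nu$ equals the number of zeros of $\psi_\nu$ in $(-\infty,t_k)$. Now $\psi_0$ is a multiple of $z:=e^{-\gamma t/2}y'$, which has one zero in each layer. Hence $A_k$ has exactly $k$ negative eigenvalues, all simple. Let $\Lambda_k=\Lambda_k(p)$ be the set of their absolute values, and
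\[
\delta_k(p)=\min\{|\lambda-\nu_\ell|:\ \lambda\in\Lambda_k(p),\ \ell\geq2\}.
\]

\begin{proposition}\label{gap}
For all $p\in\PP$ outside a meagre set of measure zero, and for every $\sigma>0$, there are infinitely many $k$ with $\delta_k(p)\geq k^{-\sigma}$.
\end{proposition}

Bounded values of $\ell$ will be treated by analyticity and large ones by monotonicity. We first compute the effect of one layer. For a solution of $(A+\nu)\psi=0$, let $\s_n=(s_n,s_n')$ be the value of $(\psi/z,(\psi/z)')$ at $t_n$.

\begin{lemma}\label{transfer}
Suppose that $W_n=\WW(\cdot,d)$, $d=d_n$, and that $\epsilon=d\sqrt{1+|\nu|}$ is small. Then $\s_n=\mathcal T\s_{n-1}$, where $\mathcal T$ is analytic in $(d,\nu,p)$ and
\[
\mathcal T=\begin{pmatrix}1+O(\epsilon^2)& d\big(\frac{p-1}{p+1}+O(\epsilon)\big)\\[2pt]
d\nu\big(\frac{p+1}{p+3}+O(\epsilon)\big)&1-bd+O(\epsilon^2)\end{pmatrix}.
\]
\end{lemma}

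\begin{proof}[Proof of Lemma \ref{transfer}]
Use the variable $\theta$ and divide $z$ and $\psi$ by $z(t_{n-1})$. Then $z$ becomes $\zeta=e^{-\gamma d\theta/2}\WW'(\theta,d)/\WW'(0,d)$, and $\zeta(1)^2=1+bd+O(d^2)$ by \eqref{slope}. The equations for $\psi$ and $\zeta$ differ by the potential $d^2\nu$, so
\begin{equation}\label{inlayer}
\psi=s_{n-1}\big(\zeta+O(\epsilon^2)\big)+ds_{n-1}'\Big(\frac{\alpha W+\theta W'}{(\alpha+1)W'(0)}+O(\epsilon)\Big)\quad\text{in }C^1[0,1].
\end{equation}
Evaluation at $1$ gives the first row. Integrating the derivative of the Wronskian gives $\zeta(1)^2s_n'=s_{n-1}'+d\nu\int_0^1\psi\zeta$. With \eqref{virial}, this is the second row.
\end{proof}

For bounded $\nu$ we thus have
\begin{equation}\label{defM}
\mathcal T=\mathrm{Id}+dM+O(d^2),\qquad M=\begin{pmatrix}0&\frac{p-1}{p+1}\\ \frac{p+1}{p+3}\nu&-b\end{pmatrix},
\end{equation}
and by analyticity this also holds for complex values of the parameters.

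\begin{lemma}\label{count}
For $p\in\PP$ and $\nu\geq1$, the set $\Lambda_k\cap(0,\nu]$ has at most $C\sqrt\nu$ elements, with $C$ independent of $k$ and $\nu$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{count}]
Take $\psi=\psi_\nu$. For $n\geq C\sqrt\nu$, the entries and the determinant of $\mathcal T$ are positive. If $s_{n-1}s_n\leq0$ for such an $n$, the signs of the entries of $\mathcal T^{-1}$ show that $s_ns_n'\geq0$. All later $\s_j$ then lie in one open quadrant. So $s_{n-1}s_n>0$ for all $n\geq C\sqrt\nu$, with at most two exceptions. In each such layer $\psi_\nu$ changes sign, because $z$ does. Hence $\psi_\nu$ has at least $k-C\sqrt\nu$ zeros in $(-\infty,t_k)$.
\end{proof}

\begin{lemma}\label{low}
Let $\ell\geq2$. Then $\liminf_{k\to\infty}\operatorname{dist}(\nu_\ell,\Lambda_k(p))>0$ for all but countably many $p\in\PP$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{low}]
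Take $\psi=\psi_\nu$, $\nu>0$. By Proposition \ref{entire}, the nonzero vectors $\s_n$ are analytic in $(\nu,p)$. Moreover $\nu\in\Lambda_k$ if and only if $s_k=0$. The matrix $M$ has eigenvalues $\mu_+>0>\mu_-$, with eigenvectors $e_\pm=(1,(\alpha+1)\mu_\pm)$. Write $\s_n=e^{\mu_+t_n}(c_n^+e_++c_n^-e_-)$ and $|c_n|=|c_n^+|+|c_n^-|$. By \eqref{defM},
\[
c_n^+=c_{n-1}^++O(n^{-2})|c_{n-1}|,\qquad
c_n^-=\big(1-(\mu_+-\mu_-)d_n\big)c_{n-1}^-+O(n^{-2})|c_{n-1}|,
\]
uniformly in a complex neighbourhood of any $(\nu,p)$. For large $n$ the factor in front of $c_{n-1}^-$ has modulus at most $1-c/n$. It follows that $|c_j|\leq C|c_n|$ for $j\geq n$, that $c_n^-\to0$, and that $c_n^+$ converges to an analytic function $\mathcal C(\nu,p)$, with
\begin{equation}\label{tail}
|\mathcal C-c_n^+|\leq C|c_n|/n .
\end{equation}
In particular $e^{-\mu_+t_k}s_k\to\mathcal C$ locally uniformly, and the assertion holds whenever $\mathcal C(\nu_\ell,p)\neq0$. It remains to show that $\mathcal C(\nu_\ell,\cdot)$ does not vanish identically on $\PP$.

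Suppose that it does, and take $\nu=\nu_\ell$. By \eqref{tail}, $s_n\neq0$ and $|s_n'|\leq C|s_n|$ for large $n$, locally uniformly in $p$. By \eqref{inlayer}, $\psi_\nu$ then has exactly one zero in each late layer. So the number of elements of $\Lambda_n\cap(0,\nu_\ell)$ is eventually independent of $n$. It is locally constant in $p$, since $\nu_\ell\notin\Lambda_n$. Its eventual value $n_*$ is therefore the same for all $p\in\PP$.

We now use \cite[Theorem 1.1]{DIP}: for every $j$, the Morse index of $U_j$ equals $j+N(j-1)$ if $p$ is close enough to $p_S$. Radial functions contribute $j$ to the index. Harmonics of degree one contribute at least $N(j-1)$, since $U_j'$ has $j-1$ zeros in $(0,1)$. Hence $A_j+\nu_\ell\geq0$ for such $p$, and $\psi_\nu$ has no zero before $t_j$. Between two zeros of $\psi_\nu$ there is a zero of $z$, so $\psi_\nu$ has at most $n-j+1$ zeros before $t_n$. Thus $n_*\geq j-1$ for every $j$, which is absurd.
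\end{proof}

When $p$ increases, the layers become longer, which pushes the elements of $\Lambda_k$ down. The change in the potential $Q_\infty$ may push them up. The next inequality will show that the first effect prevails on $\PP$.

\begin{lemma}\label{ineq}
Let $E_p=\int_0^1(1-s^{p+1})^{-1/2}ds$, $D=2(2p+1)E_p^2$ and $g_0=(p-1)\pi^2$. For $p\in\PP$,
\[
\max_{[0,1]}\partial_pQ_\infty\leq D<2\beta_\infty g_0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ineq}]
Let $\omega=W/\max W$ and $e_p(s)=(1-s^{p+1})^{-1/2}$. The first integral gives
\[
Q_\infty=2p(p+1)E_p^2\,\omega^{p-1},\qquad \frac1{E_p}\int_0^{\omega(\theta)}e_p=2\theta\quad(0\leq\theta\leq\tfrac12).
\]
The function $\partial_p\log e_p=\frac{s^{p+1}\log s}{2(1-s^{p+1})}$ is negative and decreasing in $s$. Hence $E_p$ decreases with $p$, while $E_p^{-1}\int_0^se_p$ increases with $p$. Therefore $\omega(\theta)$ and $\omega(\theta)^{p-1}$ are nonincreasing in $p$, and the first inequality follows.

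The second inequality reads
\[
\frac{2p+1}{p-1}\cdot(p+3)\big(N+2-(N-2)p\big)\cdot\frac{E_p^2}{4(N-1)}<\pi^2 .
\]
The three factors decrease with $p$, so it suffices to check it at $p=N/(N-2)$. There the left side equals $(p+\frac52-\frac1{p+1})E_p^2$. If $N\geq5$, then $p\leq\frac53$, the bracket is less than $4$, and $E_p<E_1=\pi/2$. For $N=4$ and $N=3$, the formula $E_p=\frac1{p+1}\mathrm B(\frac1{p+1},\frac12)$ gives $E_2<1.41$ and $E_3<1.32$. The two values are $\frac{25}6E_2^2<8.3$ and $\frac{21}4E_3^2<9.2$.
\end{proof}

\begin{lemma}\label{high}
The elements of $\Lambda_k(p)$ are analytic in $p$. For every compact interval $\PP'\subset\PP$ there are $c,\lambda_0>0$ such that $\partial_p\lambda\leq-c\lambda$ whenever $p\in\PP'$, $k\geq1$, $\lambda\in\Lambda_k(p)$ and $\lambda\geq\lambda_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{high}]
Let $A_k\psi=-\lambda\psi$ and $\int\psi^2dt=1$. Let $d(t)$ be the step function equal to $d_n$ on the $n$-th layer, so that $Q\leq Cd^{-2}$. Below, $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in $k$ and $p\in\PP'$. Testing the equation with $\psi$ times the square of a cut-off function gives, for each fixed $j$,
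\begin{equation}\label{cacc}
\int_{t<t_j}(\psi'^2+\lambda\psi^2)\,dt\leq C_j .
\end{equation}

$\bullet$ We first prove that
\begin{equation}\label{mass}
\int d^{-2}\psi^2dt\leq(1+o(1))\frac\lambda{g_0}.
\end{equation}
Let $\eta_n$ be the restriction of $e^{-\gamma t/2}y$ to the $n$-th layer. The quadratic form of $A$ satisfies $\langle A\eta_n,\eta_n\rangle=-\frac{p-1}p\int Q\eta_n^2$, and so
\begin{equation}\label{test}
-\frac{\langle A\eta_n,\eta_n\rangle}{d_n^{-2}\int\eta_n^2}\longrightarrow(p-1)\frac{\int W'^2}{\int W^2}>g_0 .
\end{equation}
Replace $d$ by a large constant on finitely many layers. We obtain a step function $\tilde d$ with $\langle A\eta_n,\eta_n\rangle\leq-g_0\int\tilde d^{-2}\eta_n^2$ for all $n$. The operator $\tilde d^2A_k$ is self-adjoint in $L^2(\tilde d^{-2}dt)$, and its negative spectrum consists of exactly $k$ eigenvalues. By the minimax principle they are all at most $-g_0$. It thus has no spectrum in $(-g_0,0)$, that is,
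\[
-g_0\langle A\varphi,\varphi\rangle\leq\|\tilde dA\varphi\|_{L^2}^2\qquad\text{for }\varphi\text{ in the domain of }A_k.
\]
By \eqref{dn} there is $c_1=c_1(p)>0$ such that $\omega(t)=1+c_1e^{bt}$ satisfies $\omega d\to1$ as $t\to\infty$. Note that $0\leq\omega',\omega''\leq\omega$. Take $\varphi=\omega\psi$ and put $S=\int\omega^2\psi^2$. Then
\[
-\langle A\varphi,\varphi\rangle=\int(\lambda\omega^2-\omega'^2)\psi^2\geq(\lambda-1)S .
\]
On the other hand $A\varphi=-\lambda\omega\psi-2\omega'\psi'-\omega''\psi$. Here $\int\psi'^2\leq\int Q\psi^2\leq CS$, and $\|\tilde d\omega\psi\|_{L^2}=1+o(1)$ by \eqref{cacc}. Hence $\sqrt{g_0(\lambda-1)S}\leq(1+o(1))\lambda+C\sqrt S$. This gives $S\leq(1+o(1))\lambda/g_0$, and \eqref{mass} follows by \eqref{cacc}. We also get $\int(\psi'^2+Q\psi^2)\leq C\lambda$.

$\bullet$ In the variables $\theta$, the quadratic form of $A_k+\lambda$ is
\[
\sum_n\int\big[d_n^{-1}(\psi_\theta^2-Q_n\psi^2)+(a^2+\lambda)d_n\psi^2\big]d\theta .
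\]
Its domain does not depend on $p$ and its coefficients are analytic in $p$. So the simple eigenvalues are analytic. Put $\beta=\partial_p\log d_n$ and $\dot Q=\partial_pQ_n$ on the $n$-th layer. Differentiating and returning to the variable $t$, we find
\begin{equation}\label{HF}
-\partial_p\lambda=\int\Big[\beta\big((a^2+\lambda)\psi^2-\psi'^2+Q\psi^2\big)-d^{-2}\dot Q\psi^2\Big]dt .
\end{equation}
By \eqref{derp}, \eqref{cacc} and the first step, replacing $\beta$ and $\dot Q$ by their limits produces an error $o(\lambda)$. Since $\int(Q\psi^2-\psi'^2)=a^2+\lambda$, we obtain from \eqref{mass} and Lemma \ref{ineq}
\[
-\partial_p\lambda\geq\big(2\beta_\infty-D/g_0-o(1)\big)\lambda\geq c\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Fix $\PP'$ and $\sigma$, and choose $\ell_0\geq2$ with $\nu_{\ell_0}\geq\lambda_0+1$. Let $\mathcal B_k$ be the closed set of those $p\in\PP'$ for which $\operatorname{dist}(\nu_\ell,\Lambda_k(p))\leq k^{-\sigma}$ for some $\ell\geq\ell_0$. Since $Q\leq Ck^2$ on $(-\infty,t_k)$, only $\ell\leq Ck$ can occur.

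Fix such an $\ell$. By Lemma \ref{high}, a given eigenvalue branch is within $k^{-\sigma}$ of $\nu_\ell$ on an interval of length at most $Ck^{-\sigma}\ell^{-2}$. If this interval is not empty, the branch is at most $\nu_\ell+1$ at the right endpoint of $\PP'$. By Lemma \ref{count} there are at most $C\ell$ such branches. Hence
\[
|\mathcal B_k|\leq Ck^{-\sigma}\sum_{\ell\leq Ck}\ell^{-1}\longrightarrow0 .
\]
Each set $\bigcap_{k\geq k_0}\mathcal B_k$ is therefore closed and of measure zero, hence nowhere dense. Take the union of these sets over $k_0$, over $\sigma=1,\frac12,\frac13,\dots$ and over a sequence of intervals $\PP'$ exhausting $\PP$. Adding the countable sets of Lemma \ref{low}, we obtain the required exceptional set.
\end{proof}

\section{A modified functional.}
Harmonics of degree one were left out of $\delta_k$, and no such gap can be expected for them: $U_k$ is so concentrated at the origin that translations are almost in the kernel of $\LL$. We therefore take the position of the centre as a new unknown, and move it by the conformal group of the ball.

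For $\xi\in\R^N$, let $\Psi_\xi$ be the time-one map of the vector field $X_\xi=(1+r^2)\xi-2(\xi\cdot x)x$. It is a conformal automorphism of $\overline\Omega$, with conformal factor $j_\xi=1-2\xi\cdot x+O(|\xi|^2)$. The map $T_\xi w=j_\xi^a\,w\circ\Psi_\xi$ preserves the Dirichlet integral on $H$, and its inverse is $T_{-\xi}$. Set
\begin{align*}
J(\xi,w,\chi)&=I(T_\xi w,T_\xi\chi)\\
&=\int_\Omega\Big(\tfrac12|\nabla w|^2-\tfrac12|\nabla\chi|^2-K_\xi G_+(w,\chi)-f_\xi w+\tilde f_\xi\chi\Big)dx .
\end{align*}
Here $f_\xi=j_{-\xi}^{N-a}f\circ\Psi_{-\xi}$, likewise for $\tilde f_\xi$, and
\[
K_\xi=j_{-\xi}^\tau=1+2\tau\xi\cdot x+O(|\xi|^2),\qquad\tau=N-a(p+1).
\]
The function $T_{-\xi}U_k$ solves $-\Delta w=K_\xi g(w)$. Differentiating at $\xi=0$, we see that
\begin{equation}\label{defY}
Y_i:=\partial_{\xi_i}T_\xi U_k|_{\xi=0}=\big((1-r^2)U_k'-2arU_k\big)\vartheta_i\in H,\qquad \LL Y_i=-2\tau x_ig(U_k).
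\end{equation}
Fix a nonzero $\zeta\in C_c^\infty(0,1)$, $\zeta\geq0$. Let $Z_i=c_k\zeta(r/r_1)\vartheta_i$, with $c_k$ chosen so that $\int Z_iY_j=\delta_{ij}$. On the support of $Z_i$ the radial factor of $Y_i$ is negative and of size $\kappa_1^{\alpha+1}$, so $|c_k|\asymp\kappa_1^{N-\alpha-1}$.

\begin{lemma}\label{natural}
There is $\varepsilon_0>0$, independent of $k$, with the following property. Let $w,\chi\in H\cap L^\infty$, $|\xi|\leq\varepsilon_0$ and $|w-U_k|\leq\varepsilon_0\kappa^\alpha$. If
\begin{equation}\label{crit}
\partial_wJ=\mu\cdot Z,\qquad\partial_\xi J=0,\qquad\partial_\chi J=0
\end{equation}
for some $\mu\in\R^N$, then $\mu=0$, and $(T_\xi w,T_\xi\chi)$ is a critical point of $I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{natural}]
By elliptic regularity $w,\chi\in C^2(\overline\Omega)$. Differentiate the identity $J(\xi',w,\chi)=J(\xi,T_{-\xi}T_{\xi'}w,T_{-\xi}T_{\xi'}\chi)$ with respect to $\xi_i'$ at $\xi'=\xi$. This gives
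\[
\sum_j\mu_j\int_\Omega Z_j\Big(\tilde X_i\cdot\nabla w+\frac aN(\operatorname{div}\tilde X_i)w\Big)dx=0,
\]
where $\tilde X_i=(\partial_{\xi_i}\Psi_\xi)\circ\Psi_{-\xi}=X_{e_i}+O(|\xi|)$ in $C^1$. For $\xi=0$ and $w=U_k$ the integral equals $\delta_{ij}$. In general it equals $\delta_{ij}+O(\varepsilon_0)$, as one sees by moving the derivative onto $Z_j$. Hence $\mu=0$.
\end{proof}

Put $w=U_k+\phi$ and $\psi=\phi+\xi\cdot Y$. By \eqref{defY}, system \eqref{crit} is equivalent to
\begin{equation}\label{fixed}
\LL\psi=f+F_++\mu\cdot Z,\qquad\langle\LL\psi-f,Y\rangle=\eta,\qquad(-\Delta+V)\chi=\tilde f+F_-,
\end{equation}
where $F_\pm$ and $\eta\in\R^N$ are the following functions of $(\xi,\phi,\chi)$:
\begin{align*}
F_+&=K_\xi g_+(U_k+\phi,\chi)-(1+2\tau\xi\cdot x)g(U_k)-V\phi+f_\xi-f,\\
F_-&=-K_\xi g_-(U_k+\phi,\chi)+V\chi+\tilde f_\xi-\tilde f,\\
\eta&=\langle\phi+\xi\cdot Y,\LL Y\rangle-\langle f,Y\rangle-\partial_\xi J(\xi,U_k+\phi,\chi).
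\end{align*}
We shall use the norms
\[
\|\phi\|^2=\int_\Omega(|\nabla\phi|^2+\kappa^2\phi^2),\qquad\|\phi\|_1=\|\phi\|+\sum_{i<j}\|D_{ij}\phi\| .
\]
We write $\|\phi\|_{\Omega_n}$ when the integral is restricted to $\Omega_n$. The norm on $H^*$ dual to $\|\cdot\|$ is $\|\cdot\|_*$, and $\|F\|_{*,1}=\|F\|_*+\sum\|D_{ij}F\|_*$. Clearly $\|F\|_*\leq\|F/\kappa\|_{L^2}$. Fix
\begin{equation}\label{param}
\sigma=\tfrac1{12}\min\{\gamma,1\},\qquad\rho=k^{-1+2\sigma},\qquad\varepsilon=k^{-2-2\sigma},
\end{equation}
and let $\KK$ be the set of $(\xi,\phi,\chi)\in\R^N\times H\times H$ such that
\begin{equation}\label{defK}
k^{\alpha+2}|\xi|+\|\phi\|_1+\|\chi\|_1\leq\rho,\qquad|\phi|+|\chi|\leq\varepsilon\kappa^\alpha .
\end{equation}
From now on constants may depend on the $C^4$ norms of $f$ and $\tilde f$.

\begin{proposition}\label{nonlinear}
On $\KK$ we have
\[
\|F_\pm\|_{*,1}\leq C\varepsilon\rho,\qquad|F_\pm|\leq C\big(\varepsilon^{\min\{p,2\}}+k^{-\alpha-2}\big)\kappa^{\alpha+2},\qquad|\eta|\leq C\rho^2 .
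\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{nonlinear}]
Let $E(r)=\sup\{|g'(U_k+s)-g'(U_k)|:|s|\leq\varepsilon\kappa^\alpha\}$. Then $E\leq C\varepsilon\kappa^2$ if $p\geq2$, and $E\leq C\varepsilon\kappa^\alpha|U_k|^{p-2}$ if $p<2$. In both cases \eqref{size3} gives $\int_{r_{n-1}}^{r_n}E\,dr\leq C\varepsilon\kappa_n$. Combine this with the trace inequality $\int_{|x|=r}\varphi^2\leq C\kappa_n^{-1}\|\varphi\|_{\Omega_n}^2$, valid for $r_{n-1}<r<r_n$. We obtain
\begin{equation}\label{mult}
\int_\Omega E|\varphi_1\varphi_2|\leq C\varepsilon\|\varphi_1\|\,\|\varphi_2\| .
\end{equation}
Let $\mathcal N(\varphi)=g(U_k+\varphi)-g(U_k)-V\varphi$, with $\varphi=\phi\pm\chi$. We have $|\mathcal N(\varphi)|\leq E|\varphi|$. Since $U_k$ is radial, also $|D_{ij}\mathcal N(\varphi)|\leq E|D_{ij}\varphi|$. So $\|\mathcal N(\varphi)\|_{*,1}\leq C\varepsilon\rho$ by \eqref{mult}. Moreover $|\mathcal N(\varphi)|\leq C\varepsilon^{\min\{p,2\}}\kappa^{\alpha+2}$. Now
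\begin{align*}
F_+={}&\tfrac12[\mathcal N(\phi+\chi)+\mathcal N(\phi-\chi)]+(K_\xi-1)\big(g_+-g(U_k)\big)\\
&+(K_\xi-1-2\tau\xi\cdot x)g(U_k)+(f_\xi-f).
\end{align*}
In the norm $\|\cdot\|_{*,1}$ the last three terms are bounded by $C|\xi|\rho$, $C|\xi|^2k^{\alpha+1}$ and $C|\xi|/k$. Each of these is at most $C\varepsilon\rho$, because $|\xi|\leq\rho k^{-\alpha-2}\leq\varepsilon$. Pointwise, the three terms are at most $C|\xi|\kappa^{\alpha+2}$. The proof for $F_-$ is the same.

To estimate $\eta$, insert $G_+=G(U_k)+g(U_k)\phi+O(\kappa^2(\phi^2+\chi^2))$ in
\[
\partial_\xi J=-\int\partial_\xi K_\xi\,G_+-\int\partial_\xi f_\xi\,(U_k+\phi)+\int\partial_\xi\tilde f_\xi\,\chi .
\]
Up to a constant, $-\int K_\xi G(U_k)$ is the unforced energy of $T_\xi U_k$. At $\xi=0$ its gradient vanishes and its Hessian is $\langle Y_j,\LL Y_i\rangle$. Its third derivatives are $O(k^m)$. At $\xi=0$ we also have $-\int\partial_\xi K_\xi\,g(U_k)\phi=\langle\phi,\LL Y\rangle$ and $\int\partial_\xi f_\xi\,U_k=\langle f,Y\rangle$. These terms cancel in $\eta$, and what is left is at most
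\[
C\big(\rho^2+|\xi|^2k^m+|\xi|k^{\alpha+1}\rho+|\xi|k^\alpha+\rho/k\big)\leq C\rho^2 .\qedhere
\]
\end{proof}

\section{Linear estimates.}
In this section we assume that $\delta_k(p)\geq k^{-\sigma}$. By \eqref{conj}, $\LL$ has no kernel in the harmonics of degree $\ell\geq2$. It has none in degrees $0$ and $1$, because $z_0(1)=z_1(1)\neq0$. So $\LL:H\to H^*$ is invertible.

Write $[F]=\|rF\|_{L^2}$ and $\Gamma=\kappa_1k^{(m-1)/2}$. From \eqref{size1}--\eqref{size3} and $b<\frac12$ we get
\begin{gather}
\Gamma\geq ck^{\alpha+2},\quad\|Y_i\|\leq C\Gamma,\quad[Z_i]\leq C\Gamma^{-1},\quad|Z_i|\leq C\Gamma^{-1}k^{-\alpha-1/2}\kappa^{\alpha+2},\label{YZ}\\
\|\partial_iU_k-Y_i\|\leq Ck^{\alpha+2},\qquad\|(\partial_iU_k-Y_i)/r\|_{L^2}+\|Y_i\|_{L^2}\leq Ck^{\alpha+1}.\label{YU}
\end{gather}
For instance, $\|Y_i\|^2\leq Ck^{m-1}\sum\kappa_n^2\leq C\Gamma^2\sum n^{2-2/b}$. We split any $\psi\in H^1(\Omega)$ as
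\begin{equation}\label{split}
\psi=\phi+\xi\cdot Y,\quad\xi=\int_\Omega\psi Z,\qquad\text{and set}\quad\tn\psi=\|\phi\|+k^{\alpha+2}|\xi| .
\end{equation}
Since $|\xi|\leq C\|\psi\|/\Gamma$, it follows from \eqref{YZ} and \eqref{YU} that
\begin{equation}\label{triple}
\tn\psi\leq C\|\psi\|,\qquad\tn{\partial_iU_k}\leq Ck^{\alpha+2}.
\end{equation}

\begin{lemma}\label{inverse}
$\tn{\LL^{-1}F}\leq Ck^{1+\sigma}\big([F]+k^{-\alpha-1}|\langle F,Y\rangle|\big)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inverse}]
Let $\psi=\LL^{-1}F$, and normalize the bracket on the right to be $1$. If $F$ contains only harmonics of degree $\ell\geq2$, then \eqref{conj} gives $\|\psi/r\|_{L^2}\leq k^\sigma$. Since $r\kappa\leq k$,
\begin{equation}\label{energy}
\|\psi\|^2=\int F\psi+\int(V+\kappa^2)\psi^2\leq Ck^{2+2\sigma}.
\end{equation}

It remains to treat a single harmonic of degree $\ell\in\{0,1\}$. We identify functions with their radial factors, and write $z=z_\ell$ and $\Gamma_n=k^{(m-1)/2}r_n^{-\ell}$. Then
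\[
\|z/r\|_{L^2(\Omega_n)}\leq C\Gamma_n,\qquad\|z\|_{\Omega_n}\leq Cn\Gamma_n,\qquad|\Omega_n|^{1/2}|z(r_n)|\asymp r_n\Gamma_n .
\]
We claim that the Wronskian
\[
\omega_n=r_n^{N-1}(z'\psi-z\psi')(r_n)=\int_0^{r_n}Fz\,r^{N-1}dr
\]
satisfies $|\omega_n|\leq C\sqrt n\,\Gamma_n$. For $\ell=0$ this is the Cauchy--Schwarz inequality. For $\ell=1$, the integral over $(0,1)$ is $O(k^{\alpha+1})$ by \eqref{YU} and the normalization, and $k^{\alpha+1}=\sqrt k\,\Gamma_k\leq C\sqrt n\,\Gamma_n$. The integral over $(r_n,1)$ is at most $C(\sum_{j>n}\Gamma_j^2)^{1/2}\leq C\sqrt n\,\Gamma_n$. This proves the claim.

Let $s_n=\psi(r_n)/z(r_n)$ and $\varphi_n=\psi-s_nz$. Then $\varphi_n(r_n)=0$ and $\varphi_n'(r_n)=-\omega_n/(r_n^{N-1}z(r_n))$. For $n\geq2$, Gronwall's lemma gives on $\Omega_n$
\[
\kappa|\varphi_n|+|\varphi_n'|\leq C|\varphi_n'(r_n)|+C\int_{r_{n-1}}^{r_n}|F|\,dr\leq C|\Omega_n|^{-1/2}n^{-1/2}.
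\]
Integrating over $\Omega_n$, and evaluating at $r_{n-1}$, we get
\[
\|\varphi_n\|_{\Omega_n}\leq Cn^{-1/2},\qquad|s_n-s_{n-1}|\leq Cn^{-3/2}\Gamma_n^{-1}.
\]
The first bound also holds for $n=1$, by Hardy's inequality. Indeed, after scaling, $\varphi_1$ solves a Dirichlet problem independent of $k$, which is nondegenerate in degree $\ell$ because $z(r_1)\neq0$.

If $\ell=0$, we sum from $s_k=0$ and find $|s_n|\leq Cn^{-1/2}\Gamma_n^{-1}$. Hence $\|\psi\|^2\leq C\sum_{n\leq k}n\leq Ck^2$. If $\ell=1$, we sum from the centre and find $|s_n-s_1|\leq Cn^{-1/2}\Gamma_n^{-1}$. Hence $\|\psi-s_1z\|\leq Ck$, and the case $n=k$ gives $|s_1|\leq Ck^{-\alpha-1}$. In all cases \eqref{triple} concludes the proof.
\end{proof}

For a smooth right-hand side we gain two powers of $k$. The reason is that a slowly varying force repeats itself from one layer to the next, whereas the radial solutions of the linearized equation change sign.

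\begin{lemma}\label{smooth}
$\tn{\LL^{-1}f}\leq Ck^{-1+\sigma}\|f\|_{C^3(\overline\Omega)}$ for every $f\in C^3(\overline\Omega)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $\|f\|_{C^3}=1$ and $\hat f=r^{2+a}f$. The derivatives of $\hat f$ in $(t,\vartheta)$ up to order three are $O(r^{2+a})$. By Section 3 there is $Q_*\in C[0,1]$ such that
\[
Q_n=Q_\infty+d_nQ_*+O(d_n^2),\qquad d_{n+1}=d_n-bd_n^2+O(d_n^3)\qquad(n\geq2).
\]
Let $L_0=-\partial_\theta^2-Q_\infty$. For a function $P$ on $[0,1]$ write $\{P\}=(P(1)-P(0),P'(1)-P'(0))$. No nonzero combination of $W'$ and $\alpha W+\theta W'$ has $\{P\}=0$, since $W'(1)=-W'(0)$ and $W''$ vanishes at the endpoints. So the problems
\begin{gather*}
L_0P_0=1,\quad\{P_0\}=0;\qquad L_0P_2=2P_0',\quad\{P_2\}=0;\\
L_0P_1=Q_*P_0,\quad\{P_1\}=-b\big(2P_0(0),P_0'(0)\big)
\end{gather*}
are uniquely solvable. By symmetry $P_2$ is odd about $\frac12$, so it vanishes at the endpoints. Define $\hat\psi=0$ on the first layer, and
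\[
\hat\psi=d_n^2\hat fP_0(\theta)+d_n^3\big(\hat fP_1(\theta)+\hat f_tP_2(\theta)\big)
\]
on the $n$-th layer, $n\geq2$. The equations for the $P_i$ cancel the terms of order $1$ and $d_n$, so that in each layer
\begin{equation}\label{resid}
(A-\Delta_\vartheta)\hat\psi=\hat f+O(d_n^2r^{2+a}).
\end{equation}
By the conditions on $\{P_i\}$, the jumps of $\hat\psi$ and of $d_n\hat\psi_t$ at $t_n$ are combinations of $\hat f(t_n,\cdot)$ and $\hat f_t(t_n,\cdot)$ with coefficients $O(d_n^4)$. We remove them by adding, on the next layer, a cubic polynomial in $\theta$ with a double zero at $\theta=1$. This preserves \eqref{resid}.

The resulting function $\psi_0=r^{-a}\hat\psi\in W^{2,\infty}(\Omega)$ satisfies $\kappa|\psi_0|+|\nabla\psi_0|\leq C/\kappa$, so $\|\psi_0\|\leq C/k$. The error $R=f-\LL\psi_0$ satisfies $|R|\leq Cn^{-2}\leq Ck^{-2}r^{-2b}$ on $\Omega_n$. Hence $\|R\|_{L^2}\leq Ck^{-2}$, and by \eqref{YU}
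\[
[R]+k^{-\alpha-1}|\langle R,Y\rangle|\leq Ck^{-2}.
\]

It remains to correct the boundary value of $\psi_0$, which is $O(k^{-2})$ in $C^2(S^{N-1})$. Write it as $e\cdot\vartheta+\varphi(\vartheta)$, where $e\in\R^N$ and $\varphi$ has no component of degree one. The function
\[
\psi_1=\frac{e\cdot\nabla U_k+z_0\varphi(\vartheta)}{U_k'(1)}\in H^1(\Omega)
\]
has the same boundary value, and $\LL\psi_1=-z_0\Delta_\vartheta\varphi/(r^2U_k'(1))$. We have $|U_k'(1)|\asymp k^{\alpha+1}$, $\|z_0/r\|_{L^2}\leq Ck^{\alpha+1}$ and $\|z_0\|\leq Ck^{\alpha+2}$. With \eqref{triple}, this gives $\tn{\psi_1}\leq C/k$ and $[\LL\psi_1]\leq Ck^{-2}$. Also $\langle\LL\psi_1,Y\rangle=0$. Now apply Lemma \ref{inverse} to the last term of
\[
\LL^{-1}f=\psi_0-\psi_1+\LL^{-1}(R+\LL\psi_1).\qedhere
\]
\end{proof}

\begin{proposition}\label{linear}
For given $F_\pm\in H^*$ and $\eta\in\R^N$, the linear system \eqref{fixed} has a unique solution $(\psi,\mu,\chi)$. With $\psi$ split as in \eqref{split}, we have $|\mu|\leq|\eta|+C\Gamma\|F_+\|_*$ and
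\[
k^{\alpha+2}|\xi|+\|\phi\|_1+\|\chi\|_1\leq Ck^\sigma\Big(k^{-1}+k^2\|F_+\|_{*,1}+\|F_-\|_{*,1}+k^{-\alpha}|\eta|\Big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{linear}]
The first two equations force $\mu=\eta-\langle F_+,Y\rangle$. This determines $\psi$, and gives the bound on $\mu$ by \eqref{YZ}. Let $\phi_0\in H$ solve $(-\Delta+\kappa^2)\phi_0=F_+$, so that $\|\phi_0\|=\|F_+\|_*$. Then
\[
\psi=\LL^{-1}f+\phi_0+\LL^{-1}F_1,\qquad F_1=(V+\kappa^2)\phi_0+\mu\cdot Z .
\]
By \eqref{YZ} and \eqref{defY},
\begin{gather*}
[F_1]\leq Ck\|F_+\|_*+Ck^{-\alpha-2}|\eta|,\\
|\langle F_1,Y\rangle|=|\eta-\langle\phi_0,\LL Y\rangle|\leq|\eta|+Ck^{\alpha+1}\|F_+\|_* .
\end{gather*}
Lemmas \ref{inverse} and \ref{smooth} yield
\[
\tn\psi\leq Ck^\sigma\big(k^{-1}\|f\|_{C^3}+k^2\|F_+\|_*+k^{-\alpha}|\eta|\big).
\]
Next, $V\geq c\kappa^2$ on the middle half of each interval $(r_{n-1},r_n)$. Poincar\'e's inequality on each $\Omega_n$ gives $\int(|\nabla\chi|^2+V\chi^2)\geq c\|\chi\|^2$. Hence $\|\chi\|\leq C(k^{-1}\|\tilde f\|_{L^2}+\|F_-\|_*)$.

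Finally, the linear map $(f,\tilde f,F_\pm,\eta)\mapsto(\xi,\phi,\chi)$ commutes with rotations, which act on $\eta$ and $\xi$ as on vectors. So the same estimates apply to $D_{ij}\phi$ and $D_{ij}\chi$, with the data differentiated. This uses the fourth derivatives of $f$.
\end{proof}

\begin{lemma}\label{sup}
If $\phi\in H$ solves $-\Delta\phi\pm V\phi=F$ with $F$ bounded, then
\[
\sup\kappa^{-\alpha}|\phi|\leq Ck^{-1-\gamma/2+\sigma}\|\phi\|_1+C\sup\kappa^{-\alpha-2}|F| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sup}]
Let $x_0\in\Omega_n$ and $B=\Omega\cap B(x_0,c/\kappa_n)$, with $c$ so small that $\kappa\asymp\kappa_n$ on $B$. The local elliptic estimate at scale $1/\kappa_n$ gives
\[
|\phi(x_0)|\leq C\kappa_n^{N/2}\|\phi\|_{L^2(B)}+C\kappa_n^{-2}\sup_B|F| .
\]
The directions $\vartheta$ of the points of $B$ form a set $\Sigma\subset S^{N-1}$ of measure at most $Cn^{1-N}$. By the inequalities of H\"older and Sobolev on the sphere, $\|\varphi\|_{L^2(\Sigma)}\leq Cn^{-1+\sigma}\|\varphi\|_{H^1(S^{N-1})}$; the loss $\sigma$ is needed only for $N=3$. Integrating in $r$, we get $\|\phi\|_{L^2(B)}\leq Cn^{-1+\sigma}\kappa_n^{-1}\|\phi\|_1$. It remains to observe that, by \eqref{size2},
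\[
\kappa_n^{N/2-1-\alpha}n^{-1+\sigma}=\kappa_n^{-\gamma/2}n^{-1+\sigma}\asymp k^{-\frac{m-1}2}n^{\frac{N-3}2+\sigma}\leq k^{-1-\gamma/2+\sigma}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ball}}
Let $\mathcal E$ consist of $N/(N-2)$ and the exceptional set of Proposition \ref{gap}. Fix $p\in\PP\setminus\mathcal E$, and let $\sigma,\rho,\varepsilon$ be as in \eqref{param}. We consider large $k$ with $\delta_k(p)\geq k^{-\sigma}$; there are infinitely many of them.

The set $\KK$ defined by \eqref{defK} is convex, and compact in $\R^N\times L^2\times L^2$. Given $(\xi,\phi,\chi)\in\KK$, compute $F_\pm$ and $\eta$, and let $(\xi',\phi',\chi')$ and $\mu$ be given by Proposition \ref{linear}. For fixed $k$ the functions in $\KK$ are uniformly bounded, so this map is continuous in that topology. We show that it sends $\KK$ into itself.

By Propositions \ref{nonlinear} and \ref{linear}, for large $k$,
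\[
k^{\alpha+2}|\xi'|+\|\phi'\|_1+\|\chi'\|_1\leq Ck^\sigma\big(k^{-1}+k^2\varepsilon\rho+k^{-\alpha}\rho^2\big)\leq Ck^{-\sigma}\rho\leq\rho .
\]
They also give $|\mu|\leq C\Gamma k^{-2}$, so $|\mu\cdot Z|\leq Ck^{-\alpha-2}\kappa^{\alpha+2}$ by \eqref{YZ}. Apply Lemma \ref{sup} to the equations
\[
\LL\phi'=f+F_++\mu\cdot Z+2\tau(\xi'\cdot x)g(U_k),\qquad(-\Delta+V)\chi'=\tilde f+F_- .
\]
We obtain
\begin{equation}\label{final}
\sup\kappa^{-\alpha}(|\phi'|+|\chi'|)\leq C\big(k^{-2-\gamma/2+3\sigma}+k^{-\alpha-2}+\varepsilon^{\min\{p,2\}}\big).
\end{equation}
The right side is $o(\varepsilon)$, because $5\sigma<\gamma/2<\alpha$ and $p>1$. Thus $(\xi',\phi',\chi')\in\KK$ for large $k$.

Schauder's theorem provides a fixed point $(\xi,\phi,\chi)\in\KK$. It solves \eqref{fixed}, hence \eqref{crit}. By Lemma \ref{natural},
\[
u_k=T_\xi(U_k+\phi+\chi),\qquad v_k=T_\xi(U_k+\phi-\chi)
\]
is a classical solution of \eqref{system}. Since $T_\xi$ preserves the Dirichlet integral, \eqref{size2} gives $\|\nabla u_k\|_{L^2}\asymp\|\nabla v_k\|_{L^2}\asymp k^{\alpha+1}\to\infty$. \qed

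\section{Proof of Theorem \ref{annulus}}
Now $p\in(1,p_S)$ is fixed, and the parameter is $T$, which we let vary in a compact interval of $(0,\infty)$. Lemmas \ref{thin} and \ref{transfer} concern a single thin layer and hold for all such $p$.

\medskip
$\bullet$ \emph{The radial solutions.} For small $d_1>0$ put $d_{n+1}=\FF(d_n)$. The sum $d_1+\dots+d_k$ has positive derivative with respect to $d_1$. If $d_1=s/k$ with $s\asymp1$, then $1/d_n=k/s+bn+O(1)$ for $n\leq k$, and the sum tends to $b^{-1}\log(1+bs)$. So for large $k$ the equation $\sum d_n=T$ defines $d_1$ as an analytic function of $T$, and $d_n\asymp1/k$.

Gluing the functions $(-1)^nd_n^{-\alpha}\WW(\cdot,d_n)$, we obtain a solution $y$ of \eqref{EF} on $(-T,0)$ with $k$ layers. Then $U_k=r^{-\alpha}y(\log r)$ solves the symmetric problem in the annulus. Its nodal regions have width $\asymp1/k$, and it satisfies \eqref{size3} with $\kappa\equiv k$, the inner radius being counted among the zeros.

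\medskip
$\bullet$ \emph{The spectral gap.} Let $A_k$ be the Dirichlet realization of $A$ on $(-T,0)$. It has at most $k$ negative eigenvalues, because $z$ has $k$ zeros. By \eqref{test} it has $k$ eigenvalues below $-ck^2$. Hence $\Lambda_k$ has $k$ elements, all in $[ck^2,Ck^2]$.

For the solution of $(A+\nu)\psi=0$ with $\s_0=(0,1)$, \eqref{defM} gives $\s_k\to e^{TM}\s_0$, uniformly for bounded $\nu$. At $\nu=0$ the first component of the limit is $\frac{p-1}{p+1}(1-e^{-bT})/b\neq0$. So the spectrum of $A_k$ stays away from $0$.

Let $\beta_n=\partial_T\log d_n$. Then $\sum\beta_nd_n=1$ and $\beta_{n+1}/\beta_n=d_n\FF'(d_n)/\FF(d_n)=1+O(1/k)$. Thus the step function $\beta$ is within $O(1/k)$ of a function $\tilde\beta\asymp1$ with bounded Lipschitz constant. Moreover $\partial_TQ_n=O(1/k)$, and a normalized eigenfunction with negative eigenvalue satisfies $\int(\psi'^2+Q\psi^2)\leq Ck^2$. Use \eqref{HF} with $T$ in place of $p$, and test the eigenvalue equation with $\tilde\beta\psi$. This gives
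\[
-\partial_T\lambda=2\lambda\int\tilde\beta\psi^2dt+O(k)\geq ck^2\qquad\text{for }\lambda\in\Lambda_k .
\]
Hence the set of $T$ with $\delta_k\leq k^{-\sigma}$ is a union of at most $Ck^2$ closed intervals of length at most $Ck^{-2-\sigma}$. Its measure tends to zero. As in Proposition \ref{gap}, for $T$ outside a meagre set of measure zero there are infinitely many $k$ such that
\[
\|(A_k+\nu_\ell)^{-1}\|_{L^2\to L^2}\leq k^\sigma\qquad\text{for all }\ell\geq0 .
\]

$\bullet$ \emph{The perturbation.} For these $k$, \eqref{energy} holds in all harmonics, that is, $\|\LL^{-1}F\|\leq Ck^{1+\sigma}\|F\|_{L^2}$. Define $\psi_0$ as in Lemma \ref{smooth}, using the same formula on all $k$ layers. Its boundary values are $O(k^{-2})$ in $C^2$ on both spheres. There $z_0=rz_1$ and $|z_1|\asymp k^{\alpha+1}$. So they can be matched by a function
\[
\psi_1=z_0\varphi_0(\vartheta)+z_1\varphi_1(\vartheta),\qquad\|\varphi_i\|_{C^2}\leq Ck^{-\alpha-3}.
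\]
We have $\|\psi_1\|\leq C/k$ and
\[
\LL\psi_1=-r^{-2}\big(z_0\Delta_\vartheta\varphi_0+z_1(\Delta_\vartheta+N-1)\varphi_1\big)=O(k^{-2}).
\]
Therefore $\|\LL^{-1}f\|\leq Ck^{-1+\sigma}\|f\|_{C^3}$.

The functional $I$ now needs no modification. We take $\xi=\mu=0$ and drop the second equation of \eqref{fixed}. Propositions \ref{nonlinear} and \ref{linear} hold with the terms in $\xi$, $\mu$ and $\eta$ deleted from their statements and proofs. Lemma \ref{sup} holds with $k$ in place of $n$ in its proof. The fixed point argument of Section 7 then gives solutions $(U_k+\phi+\chi,\,U_k+\phi-\chi)$ of \eqref{system} for infinitely many $k$, with norms $\asymp k^{\alpha+1}$. \qed

\begin{remark}
The exponent $p_S$ in Theorem \ref{ball} cannot be raised. If $p>p_S$ and $f\in C^1(\overline\Omega)$, the Pohozaev identity in the ball gives $(a-\frac N{p+1})\int|u|^{p+1}\leq C\int|u|$, so the classical solutions of \eqref{scalar} form a bounded set in $H^1_0(\Omega)$. The same threshold appears in \eqref{final}. The spectral gap tolerates relative perturbations of $U_k$ slightly smaller than $k^{-2}$, and our bound for the perturbation caused by the force is, up to an arbitrarily small loss, $k^{-2-\gamma/2}$.
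\end{remark}

\end{document}
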